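\documentclass[12pt,leqno]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\ar}{\longrightarrow}
\newcommand{\inv}{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\em Proof.} }{\hfill $\Box$\medskip}

\title{Fillings of immersed hypersurfaces and the extension problem for spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Sigma$ be a closed connected oriented $n$--manifold ($n\geq 2$), and let $W_1,\ldots,W_k$ be compact connected manifolds bounded by $\Sigma$, with framings which agree on $\Sigma$. Then some immersion $\Sigma\ar\R^{n+1}$ extends to an immersion of a compact $(n+1)$--manifold in exactly $k$ ways, and the sources of these extensions are $W_1,\ldots,W_k$. It follows that for $n\geq 4$ no algorithm decides whether an immersed $n$--sphere in $\R^{n+1}$ bounds an immersed ball.
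\end{abstract}

{\small
\noindent
{\bf Keywords:} immersions of spheres, extensions of immersions, fold maps, undecidability.

\noindent
{\bf Mathematics Subject Classification (2020):} 57R42, 57R45, 03D35}

\section{Introduction}

Titus \cite{titus} and Blank \cite{blank} found combinatorial solutions to a problem going back to Loewner and Hopf: which immersed circles in the plane bound immersed discs? The disc need not be unique. Milnor gave a curve which bounds two of them, see \cite{poenaru}.

The problem makes sense in every dimension. Let $\Sigma$ be a closed connected $n$--manifold. A {\em filling} of an immersion $f:\Sigma\ar\R^{n+1}$ is an extension of $f$ to an immersion $W\ar\R^{n+1}$, where $W$ is a compact manifold with $\partial W=\Sigma$. For $n=1$ the rotation number of $f$ determines the Euler characteristic of $W$, so all fillings have homeomorphic sources.

Problem 3.19 in Kirby's list \cite{kirby} asks which immersed $2$--spheres in $\R^3$ bound immersed balls. Pappas \cite{pappas} constructed the fillings of a given immersion by Morse theory, and asked whether their sources must be homeomorphic. Konkel \cite{konkel} recently described the fillings of a generic immersion, in any dimension, by finite sheaf--theoretic data. Together with the recognition of the $3$--ball, this gives an algorithm for Kirby's problem. Section 2 of \cite{konkel} surveys the subject and repeats the question of Pappas. These results find the fillings of a given immersion, but they do not say which collections of manifolds can occur.

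Eliashberg \cite{eliashberg} proved an existence theorem for maps with a prescribed fold. A map $W_1\cup_\Sigma W_2\ar\R^{n+1}$ which folds along $\Sigma$ amounts to two fillings of one immersion. So his theorem already implies a negative answer to the question of Pappas, although we have not seen this pointed out. It gives no control over the other fillings of the same immersion.

\medskip

Here we determine all the possible sets of fillings when $n\geq 2$. We show (Theorem~\ref{main}) that $W_1,\ldots,W_k$ is the {\em complete} list of sources of fillings of some generic immersion if and only if the manifolds $W_i$ have framings which agree on $\Sigma$. Repetitions are allowed. For spheres the condition is numerical (Corollary~\ref{spheres}). For instance, every finite list of punctured closed oriented $3$--manifolds is the complete list for some immersed $2$--sphere.

The new step is Proposition~\ref{delete}: any one filling can be removed by a regular homotopy, in such a way that all the others remain and no new one appears. Examples of finger moves which destroy all the fillings of an immersion are given in \cite{konkel}.

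With Novikov's method for the unrecognizability of spheres, this settles the algorithmic extension problem for every $n\geq 4$. We prove (Theorem~\ref{undecidable}) that it is undecidable whether a polynomial immersion $S^n\ar\R^{n+1}$ bounds an immersed ball. The case $n=3$ of this decision problem remains open.

\section{Preliminaries}

Throughout, $n\geq 2$, $m=n+1$, and $\Sigma$ is a closed connected oriented $n$--manifold. Manifolds and immersions are of class $C^\infty$.

Let $f:\Sigma\ar\R^m$ be an immersion. Its {\em outer normal} $\nu(p)$ is the unit normal vector which, followed by the image of a positive basis of $T_p\Sigma$, gives a positive basis of $\R^m$. So each sheet of $f$ has an outer and an inner side. A point of $\R^m$ is {\em simple} if it has exactly one preimage under $f$. We call $f$ {\em generic} if the normals at distinct points with a common image are always linearly independent. Generic immersions are dense among immersions, and they are stable \cite[Chapter III, \S 3]{gg}.

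A {\em filling} of $f$ is a pair $(W,F)$, where $W$ is a compact oriented $m$--manifold with oriented boundary $\Sigma$, and $F:W\ar\R^m$ is an orientation preserving immersion with $F|\Sigma=f$. We call $W$ the {\em source}. It is connected, because a closed $m$--manifold does not immerse in $\R^m$. Fillings $(W,F)$ and $(W',F')$ are {\em equivalent} if $F'\circ h=F$ for some diffeomorphism $h:W\ar W'$ equal to the identity on $\Sigma$. Denote by $\Fill(f)$ the set of equivalence classes. Sources are always considered up to diffeomorphisms equal to the identity on $\Sigma$.

A {\em framing} of an oriented vector bundle is a positive trivialization. If $\partial W=\Sigma$, an outward vector field identifies $TW|\Sigma$ with $\R\oplus T\Sigma$. An immersion $f$ defines the framing
$$\tau_f(s,v)=s\nu+Df(v)$$
of $\R\oplus T\Sigma$. The assignment $f\mapsto\tau_f$ is a bijection between regular homotopy classes of immersions and homotopy classes of framings \cite{hirsch}. Every framing of a compact connected $m$--manifold with non-empty boundary is homotopic to the differential of an immersion into $\R^m$ \cite{phillips}.

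\medskip

Let $(W,F)$ be a filling of $f$. The map $F$ is locally injective, so its fibres are finite. For the same reason, two lifts to $W$ of a map from a connected space coincide as soon as they agree at one point. By a {\em section} over $A\subset\R^m$ we mean a continuous lift of the inclusion of $A$.

\begin{lemma} \label{cover}
Let $A\subset\R^m$.
\begin{itemize}
\item[(a)] Suppose that $f\inv(A)$ is empty, or that $f:f\inv(A)\ar A$ is a local homeomorphism. Then $F\inv(A)\ar A$ is a finite covering, and $f\inv(A)$ is open and closed in $F\inv(A)$.
\item[(b)] Suppose that $A\subset A'\subset\overline{A}$, and that each point of $A'$ has arbitrarily small neighbourhoods which meet $A$ in connected sets. Then every section over $A$ extends to a section over $A'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $F\inv(A)\ar A$ is proper, and it is a local homeomorphism at points of $\inter W$. Let $q\in f\inv(A)$. Near $q$ the map $F$ is injective, and $f\inv(A)$ already covers a neighbourhood of $f(q)$ in $A$. So $F\inv(A)=f\inv(A)$ near $q$, and both claims follow.

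(b) Since $W$ is compact, the limit values of a section at $y\in A'$ form a non-empty connected set. This set lies in the finite set $F\inv(y)$, so it is a single point.
\end{proof}

As $F$ is open on $\inter W$, the function $\|F\|$ attains its maximum only on $\Sigma$. Suppose that $f$ is generic, and choose $p_0\in\Sigma$ at which $\|f\|$ is maximal. Two sheets through $f(p_0)$ would be tangent, so $f(p_0)$ is simple and $F\inv(f(p_0))=\{p_0\}$. By compactness of $W$ we obtain:

\begin{lemma} \label{base}
If $f$ is generic and $(W,F)$ is a filling, then every point sufficiently close to $f(p_0)$ has at most one preimage under $F$. \hfill $\Box$
\end{lemma}

The next fact is essentially known \cite{pappas}, \cite{konkel}. We prove it in the form needed later.

\begin{prop} \label{finite}
If $f$ is generic then $\Fill(f)$ is finite. There is an algorithm which, given a polynomial mapping $\R^m\ar\R^m$ with rational coefficients whose restriction $f$ to $S^n$ is a generic immersion, lists the elements of $\Fill(f)$ with triangulations of their sources.
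\end{prop}

\begin{proof}
The sets $X_j=\{y\ |\ \# f\inv(y)=j\}$ form a stratification, locally that of a union of coordinate hyperplanes, and $f\inv(X_j)\ar X_j$ is a local homeomorphism for $j\geq 1$. Choose a triangulation $K$ of a large ball centred at the origin, compatible with this stratification \cite{goresky}.

Let $(W,F)$ be a filling. By Lemma~\ref{cover}, the preimage of each open simplex is a disjoint union of copies of it, and the closure of each copy is mapped homeomorphically onto the closed simplex. Replace $K$ by its barycentric subdivision. Then $\Sigma$ is a simplicial complex, every source $W$ is a simplicial complex containing it, and $F$ is simplicial.

The numbers of sheets of $F$ over two adjacent $m$--simplices differ by at most one, and there are no sheets next to the boundary of the ball. So the number of simplices of $W$ is bounded in terms of $K$. A simplicial isomorphism over $K$ which fixes $\Sigma$ commutes with the immersions, hence is an equivalence. Conversely, every equivalence is simplicial. Thus $\Fill(f)$ is finite.

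For a vertex $v\in\Sigma$, the image of the star of $v$ in $\Sigma$ divides the star of $f(v)$ in $K$ into an inner and an outer half. Consider a finite complex $X\supset\Sigma$ and a simplicial map $\Phi:X\ar K$ which extends $f$ and avoids the boundary of the ball. Then $(X,\Phi)$ is a filling if and only if $\Phi$ maps the star of each vertex $v$ isomorphically onto the star of $\Phi(v)$ when $v\notin\Sigma$, and onto its inner half when $v\in\Sigma$. Indeed, the open stars then provide the charts of a smooth structure on $X$.

In the polynomial case $K$ can be computed \cite[Chapter 5]{bpr}. The simplices of $S^n$ are connected components of semialgebraic sets, and their incidences and inner sides are found by quantifier elimination. It remains to test finitely many pairs $(X,\Phi)$ and to sort them into isomorphism classes.
\end{proof}

\section{Immersions with several given fillings}

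A {\em collar from $f$ to $f'$} is an immersion $C:\Sigma\times[0,1]\ar\R^m$ such that $C(\cdot,0)=f$, $C(\cdot,1)=f'$, and $\partial C/\partial t$ points to the outer side of $C(\cdot,t)$. It is in particular a regular homotopy.

Glue $\Sigma\times[0,1]$ to a filling of $f$, and pull back the smooth structure from $\R^m$. This gives a map
$$C_*:\Fill(f)\ar\Fill(f')$$
which preserves sources. By uniqueness of lifts, an equivalence between two glued fillings is the identity on $\Sigma\times[0,1]$. So we have:

\begin{lemma} \label{collar}
The map $C_*$ is injective. A filling $(W,F)$ of $f'$ lies in its image if and only if $C$ lifts to an embedding into $W$ which sends each $(p,1)$ to $p$. \hfill $\Box$
\end{lemma}

We shall use the following case of the folding theorem of Eliashberg.

\begin{theorem} \label{fold}
{\em \cite[Theorem 2.2]{eliashberg}, see also \cite[2.1.3]{gromov}.}
Let $V=V_+\cup_\Sigma V_-$ be a closed $m$--manifold, where $V_+$ and $V_-$ have framings which induce the same framing of $\R\oplus T\Sigma$. Let $A\subset V\setminus\Sigma$ be a compact submanifold with boundary such that each component of $V\setminus A$ meets $\Sigma$. Suppose that near $A$ the framing is the differential of an immersion $\Phi_0$.

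Then there is a map $\Phi:V\ar\R^m$, equal to $\Phi_0$ near $A$, which has a fold along $\Sigma$ and no other singular points, and whose differential on $V\setminus\Sigma$ is homotopic to the given framing.
\end{theorem}

\begin{lemma} \label{add}
Suppose that $f$ has a filling. Let $W$ be a compact connected oriented manifold with $\partial W=\Sigma$, such that $\tau_f$ extends to a framing of $W$. Then there is a collar from $f$ to an immersion $f'$ which has a filling with source $W$.
\end{lemma}

\begin{proof}
Let $(W_0,F_0)$ be a filling of $f$. Put
$$V_+=W_0\cup(\Sigma\times[0,1]),\qquad V_-=W,\qquad A=W_0.$$
Extend $F_0$ by $f+t\nu$ to a neighbourhood of $A$. Its differential extends to a framing of $V_+$ which equals $\tau_f$ on the boundary. Let $\Phi$ be given by Theorem~\ref{fold}, and let $f'$ be its restriction to the fold. This is an immersion. Denote its outer normal by $\nu'$.

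Near the fold we may write $\Phi=f'\circ\pi+r\cdot(\nu'\circ\pi)$, where $\pi$ is a retraction onto $\Sigma$ and the function $r$ vanishes on $\Sigma$ exactly to the second order. Since $\Phi$ preserves the orientation of $V_+$, we have $r\leq 0$. So $p=\pi$ and $t=\pm\sqrt{-r}$ are coordinates on a neighbourhood $\Sigma\times[-\delta,\delta]$ of the fold, in which
$$\Phi(p,t)=f'(p)-t^2\nu'(p).$$
Replace $t^2$ by $\rho(|t|)$, where $\rho(0)=0$, $\rho'>0$, and $\rho(t)=t^2$ near $\delta$. The new map restricts to orientation preserving immersions of $\Sigma\times[0,1]$ and of $W$. These are the required collar and filling.
\end{proof}

The fillings obtained in this way might be equivalent when their sources coincide. We shall separate them by spinning Milnor's example \cite{poenaru}.

That example consists of two inequivalent immersions $(x_i,y_i):D^2\ar\R^2$, $i=1,2$, which agree near the boundary circle and are generic on it. A line close to a generic supporting line of the curve cuts off a small cap, over which both immersions have one sheet. After changing coordinates in the disc and in the plane, we may therefore assume that both maps are the identity near the left half of $D^2$, and that $x_i>0$ on the rest of $D^2$. Define
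$$B_i:D^m\ar\R^m,\qquad B_i(v,b)=\Big(x_i(\|v\|,b)\,\frac{v}{\|v\|},\ y_i(\|v\|,b)\Big),$$
where $v\in\R^n$, $b\in\R$. These maps are the identity near $v=0$. They are immersions, and they agree near $\partial D^m$. An equivalence between them would restrict, over a half-plane bounded by the axis, to an equivalence between the right halves of the two discs. So $B_1$ and $B_2$ are inequivalent fillings of one immersed sphere.

\begin{prop} \label{many}
Let $W_1,\ldots,W_k$, $k\geq 1$, be compact connected oriented manifolds with boundary $\Sigma$. Let $\tau$ be a framing of $\R\oplus T\Sigma$ which extends to each of them. Then there is an immersion $f$, with $\tau_f$ homotopic to $\tau$, which has pairwise inequivalent fillings with sources $W_1,\ldots,W_k$.
\end{prop}

\begin{proof}
Immerse $W_1$ so that the boundary has framing homotopic to $\tau$. Apply Lemma~\ref{add} to $W_2,\ldots,W_k$ in turn, each time adding the new collar to the fillings already constructed. We get an immersion $g$, with $\tau_g$ homotopic to $\tau$, and fillings $(W_i,F_i)$ of $g$.

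Take a thin outer collar of $g$. Choose disjoint round balls $O_1,\ldots,O_k$, disjoint from the images of this collar and of all $F_i$. Place in each $O_j$ a small copy of $B_1$. Join it to the outer boundary of the collar by a thin solid tube which avoids the other balls, and which meets the image of this copy only where it is attached, near an outermost point. The union is a boundary connected sum of $\Sigma\times[0,1]$ with $k$ balls. So it is a collar from $g$ to some immersion $f$.

Let $C^i$ be this collar with $B_1$ replaced by $B_2$ in $O_i$ only. It is again a collar from $g$ to $f$. For $i\neq j$ the fillings $C^i_*(W_i,F_i)$ and $C^j_*(W_j,F_j)$ are inequivalent, because over $O_i$ an equivalence would identify $B_2$ with $B_1$.
\end{proof}

\section{Paths in a filling}

Let $f$ be an immersion and $p\in\Sigma$. An {\em inward path from $p$} is a continuous path $\gamma:[0,b]\ar\R^m$ such that $\gamma(t)=f(p)-t\nu(p)$ for small $t$.

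Let $(W,F)$ be a filling, and lift $\gamma$ to $W$ starting at $p$. The lift can be continued as long as it lies in $\inter W$. A lift defined on $[0,e)$ has a limit at $e$, by the argument of Lemma~\ref{cover}(b). So there are two possibilities. Either $\gamma|(0,b]$ lifts to $\inter W$, and we say that $\gamma$ {\em survives} in $W$. Or the lift returns to $\Sigma$ for the first time at some $e\in(0,b]$. Then $e$ is the {\em exit time}, and the point of $\Sigma$ which is reached is the {\em exit point}.

For the rest of this section $f$ is generic. By Lemma~\ref{base} and Proposition~\ref{finite} we can fix a short inward segment $I$ from $p_0$, with endpoint
$$z=f(p_0)-\delta\nu(p_0),$$
such that $I$ survives in every filling, and every point near $z$ has exactly one preimage in every filling.

\begin{lemma} \label{separate}
If $(W,F)$ and $(W',F')$ are inequivalent fillings of $f$, then there is a path $\alpha$ starting at $z$ such that $I\alpha$ survives in $W'$ but not in $W$.
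\end{lemma}

\begin{proof}
Suppose not. Let $w\in W$ and $w'\in W'$ be the points over $z$. Then the image of every path in $\inter W'$ starting at $w'$ lifts to a path in $\inter W$ starting at $w$. The image of a loop at $w'$ lifts to a loop, because $w$ is the only point over $z$. Taking endpoints of lifts, we get a well defined local diffeomorphism
$$h:\inter W'\ar\inter W,\qquad F\circ h=F'.$$

For small $\varepsilon$, the map $f(p)-t\nu(p)$ on $\Sigma\times(0,\varepsilon)$ has lifts $c$ and $c'$ which parametrize neighbourhoods of the boundary in $\inter W$ and $\inter W'$. The lifts $h\circ c'$ and $c$ agree on $\{p_0\}\times(0,\varepsilon)$. As $\Sigma$ is connected, they are equal.

So $h$ extends by the identity on $\Sigma$ to a local diffeomorphism $W'\ar W$ with $h\inv(\Sigma)=\Sigma$. It is a covering, since $W'$ is compact and $W$ is connected. It has one sheet over $\Sigma$, so it is an equivalence, a contradiction.
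\end{proof}

\begin{prop} \label{arc}
Let $G,W_1,\ldots,W_l$, $l\geq 0$, be all the fillings of $f$, each listed once. There is a smoothly embedded inward arc $\gamma$ from $p_0$ such that
\begin{itemize}
\item[(a)] $\gamma$ meets $f(\Sigma)$ transversally and only at simple points, and it does not end on $f(\Sigma)$;
\item[(b)] $\gamma$ survives in no filling, and its exit time from $G$ is greater than its exit time from each $W_i$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{separate}, choose $\alpha_i$ such that $I\alpha_i$ survives in $G$ but not in $W_i$. Stop $\alpha_i$ at the exit time from $W_i$, and prolong it by a short segment along the outer normal at the exit point. The path $I\alpha_i$ still survives in $G$.

Enlarge $W_i$ by a thin open outer collar. The path $\alpha_i$ lifts to this open manifold, starting in $W_i$ and ending outside $W_i$. The same holds for every path uniformly close to $\alpha_i$. The initial point of such a path has only one preimage in $W_i$. Hence no path sufficiently close to $\alpha_i$ has a lift to $W_i$.

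Now consider the path
$$I\,\alpha_1\alpha_1\inv\cdots\alpha_l\alpha_l\inv\,\beta,$$
where $\beta$ runs from $z$ to a point of norm greater than $\|f(p_0)\|$. The part before $\beta$ survives in $G$. Keep the first half of $I$ fixed, and let $\gamma$ be a sufficiently close approximation of this path. The corresponding part of $\gamma$ survives in $G$, but not in any $W_i$. The whole of $\gamma$ does not survive in $G$, because its endpoint has no preimage. This gives (b).

Since $m\geq 3$ and the multiple points of $f$ have codimension at least two in $\R^m$, a general smooth approximation is embedded and satisfies (a).
\end{proof}

\section{Removing one filling}

We shall use two finger moves. The first goes outwards and does not change the set of fillings. The second goes inwards and keeps only the fillings in which a given arc survives.

Let $f$ be an immersion, not necessarily generic. Let $\beta$ be an embedded arc which meets $f(\Sigma)$ transversally and only at simple points. Suppose that $\beta$ starts at $f(q)$, leaves towards the outer side, and does not end on $f(\Sigma)$. An arbitrarily thin neighbourhood $U$ of $\beta$ has coordinates
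$$(u,s)\in\R^n\times\R,\qquad \|u\|<2,\quad -1<s<2,$$
in which $\beta=\{0\}\times[0,1]$, and the sheets of $f$ in $U$ are the horizontal discs at heights $0=s_0<s_1<\ldots<s_r<1$.

Let $g(u)$ be a smooth radial function with $g(0)=1$, which is strictly decreasing in $\|u\|$ for $\|u\|\leq 1$ and zero for $\|u\|\geq 1$. Replace the sheet $s=0$ by the graph $s=g(u)$. We get an immersion $f^+$, regularly homotopic to $f$, and we say that it is obtained by {\em adding a tentacle along $\beta$}. The tentacle is the set
$$T=\{(u,s)\ |\ \|u\|\leq 1,\ 0\leq s\leq g(u)\}.$$

\begin{lemma} \label{tentacle}
Gluing $T$ along its base defines a bijection $\Fill(f)\ar\Fill(f^+)$ which preserves sources.
\end{lemma}

\begin{proof}
A vertical stretch near the base shows that the source does not change. Let $(W',F')$ be a filling of $f^+$, and let $\Gamma\subset T$ be the graph of $g$ over $\|u\|\leq 1$. We shall show that $T$ lifts to $W'$.

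Denote by $\rho(s)$ the radius of the horizontal slice of $T$ at height $s$. For small $\varepsilon$, a neighbourhood of the boundary of $W'$ gives a section $\sigma$ over
$$E=\{(u,s)\in T\ |\ \|u\|>\rho(s)-\varepsilon\},$$
which sends $\Gamma$ to $\Sigma$ and $E\setminus\Gamma$ to $\inter W'$.

The open discs $D_j=(T\setminus\Gamma)\cap\{s=s_j\}$, $1\leq j\leq r$, cut $T\setminus\Gamma$ into slabs $P_0,\ldots,P_r$. The slabs are disjoint from $f^+(\Sigma)$, and $f^+$ is a homeomorphism over each $D_j$. All these sets are contractible, so by Lemma~\ref{cover}(a) the map $F'$ is a trivial covering over each of them. Since $n\geq 2$, each of them meets $E$ in a non-empty connected set. Hence $\sigma$ extends uniquely over each slab and over each disc.

Near the rim of $D_j$ the section $\sigma|D_j$ takes values in $\inter W'$. By Lemma~\ref{cover}(a), it does so on the whole of $D_j$. By Lemma~\ref{cover}(b), the sections over $P_{j-1}$ and $P_j$ extend continuously to $D_j$. Both extensions agree with $\sigma|D_j$ near the rim, hence everywhere. So $\sigma:T\ar W'$ is continuous, and $\sigma(T\setminus\Gamma)\subset\inter W'$. Being a section, it is an embedding.

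Remove from $W'$ the open set $\sigma(T\cap\{s>0\})$. Near a point of the lifted base, $F'$ identifies $W'$ with $\{s\leq g(u)\}$, and the remaining part with $\{s\leq 0\}$. So we are left with a filling of $f$. As $\sigma$ is unique, this operation is inverse to the gluing.
\end{proof}

\begin{lemma} \label{drill}
Let $f$ be an immersion, $\gamma$ a smoothly embedded inward arc from $p\in\Sigma$, and $\mathcal{S}$ a finite set of fillings in which $\gamma$ survives. Then there are a generic immersion $f^-$ and a collar $C$ from $f^-$ to $f$ such that
$$\mathcal{S}\subset C_*\Fill(f^-)\subset\{W\in\Fill(f)\ |\ \gamma\mbox{ survives in }W\}.$$
\end{lemma}

\begin{proof}
Let $L$ be the union of $\Sigma$ and an interval attached at $p$, mapped to $\R^m$ by $f$ and $\gamma$. Glue a thin open tube around $\gamma$ to a thin inner normal neighbourhood $\Sigma\times(-\delta,0]$, along the initial segment of $\gamma$. We get an $m$--manifold $N\supset L$ with boundary $\Sigma$, immersed in $\R^m$.

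If $\gamma$ survives in $W$, then $L$ lifts injectively to $W$. Since $L$ is compact, this lift extends to an embedding of a neighbourhood of $L$ in $N$, commuting with the maps to $\R^m$. After shrinking $N$ we may assume that it embeds in this way into every member of $\mathcal{S}$.

Take a thin closed collar of $\Sigma$ in $N$. Apply a compactly supported diffeomorphism of $N$, fixed near $\Sigma$, which stretches an initial piece of the interval over the whole interval. The new collar contains $L\setminus\Sigma$ in its interior. Perturb its inner boundary so that it is mapped to $\R^m$ by a generic immersion $f^-$. We have obtained a collar $C$ from $f^-$ to $f$.

By Lemma~\ref{collar}, every member of $\mathcal{S}$ lies in the image of $C_*$. Every filling in that image contains the collar, so $\gamma$ survives in it.
\end{proof}

\begin{prop} \label{delete}
Let $f$ be generic and $G\in\Fill(f)$. Then there are a generic immersion $f'$, regularly homotopic to $f$, and a bijection
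$$\Fill(f')\ar\Fill(f)\setminus\{G\}$$
which preserves sources.
\end{prop}

\begin{proof}
Let $W_1,\ldots,W_l$ be the other fillings, and let $\gamma$ be the arc from Proposition~\ref{arc}. Let $e$ be its exit time from $G$, and let $e_1,\ldots,e_r<e$ be the distinct exit times from the $W_i$. As $\gamma(e_j)$ is simple, all fillings with exit time $e_j$ have the same exit point $q_j$, and $\gamma$ leaves the sheet at $q_j$ towards the outer side.

Choose $b_1>\ldots>b_r>e$ such that $\gamma((e,b_1])$ is disjoint from $f(\Sigma)$. For $j=1,\ldots,r$ in turn, add a tentacle $T_j$ along $\gamma|[e_j,b_j]$, so thin that it meets $\gamma$ only along its axis. The new part of the hypersurface then meets $\gamma$ only at the tip $\gamma(b_j)$, which lies beyond all the later arcs. So at each step the next arc still meets the hypersurface transversally and at simple points, and Lemma~\ref{tentacle} applies. Let $f^+$ be the final immersion. Its fillings are exactly $G^+,W_1^+,\ldots,W_l^+$, obtained by gluing all the tentacles to the old fillings.

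Consider the arc $\gamma|[0,e]$. Its lift to $W_i^+$ runs in $\inter W_i$ until it reaches some $q_j$, and then continues along the axis of $T_j$. Since $e<b_j$, the arc survives in $W_i^+$.

Its lift to $G^+$ is the same as its lift to $G$. The exit point lies over $\gamma(e)$, so it is not in the base of any tentacle, and it is still a boundary point. Thus the arc does not survive in $G^+$.

Apply Lemma~\ref{drill} to $f^+$, this arc, and $\mathcal{S}=\{W_1^+,\ldots,W_l^+\}$. The resulting immersion $f'$ is generic, and $C_*$ is a bijection of $\Fill(f')$ onto $\mathcal{S}$.
\end{proof}

\section{The set of all fillings}

\begin{theorem} \label{main}
Let $\Sigma$ be a closed connected oriented $n$--manifold, $n\geq 2$, and let $\tau$ be a framing of $\R\oplus T\Sigma$. Let $W_1,\ldots,W_k$, $k\geq 0$, be compact connected oriented manifolds with boundary $\Sigma$, not necessarily distinct. The following are equivalent:
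\begin{itemize}
\item[(a)] $\tau$ extends to a framing of each $W_i$;
\item[(b)] there is a generic immersion $f:\Sigma\ar\R^{n+1}$, with $\tau_f$ homotopic to $\tau$, which has exactly $k$ fillings up to equivalence, and their sources are $W_1,\ldots,W_k$.
\end{itemize}
\end{theorem}

\begin{proof}
The differential of a filling is a framing whose restriction to the boundary is homotopic to $\tau_f$. So (b) implies (a).

Assume (a). If $k\geq 1$, take the immersion and the $k$ fillings from Proposition~\ref{many}. A very short inward segment survives in all of them, so by Lemma~\ref{drill} we may suppose that the immersion is generic. If $k=0$, take any generic immersion with framing homotopic to $\tau$. By Proposition~\ref{finite} there are finitely many other fillings. Remove them one at a time by Proposition~\ref{delete}.
\end{proof}

Let us make condition (a) explicit for $\Sigma=S^n$. Each source is then a punctured manifold $M^\circ$, where $M=M^\circ\cup D^m$ is closed, connected and oriented. Recall that $M$ is {\em almost parallelizable} if $M^\circ$ has a framing $\varphi$.

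Comparing $\varphi$ with the framing of $D^m$ we get an element of $\pi_n(SO(m))$, that is an oriented $m$--plane bundle $\xi$ over $S^m$. This element records exactly the homotopy class of $\varphi$ on the boundary. The bundle $TM$ is the pull-back of $\xi$ by a map of degree one. So the Euler number of $\xi$ is $\chi(M)$. If $4$ divides $m$, the Pontryagin number of $\xi$ is a fixed non-zero multiple of the signature of $M$, and it determines the stable class of $\xi$. If $4$ does not divide $m$, then $\xi$ is stably trivial: its stable class lies in the kernel of the $J$--homomorphism \cite{mk}, which is injective in these degrees \cite{adams}.

The stably trivial bundles form a cyclic group generated by $TS^m$. For even $m$ this group is infinite, and its elements are distinguished by the Euler number. For $m=3,7$ it is zero.

For the other odd $m$ the group has order two. A trivialization of $\R\oplus\xi$ defines a Gauss map $S^m\ar S^m$, and $\xi$ is trivial exactly when its degree is even. The induced Gauss map of $M$ has the same degree. By the theorem of Kervaire on the curvatura integra (see \cite{bk}), this degree is congruent modulo $2$ to the semicharacteristic
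$$\chi^*(M)=\sum_{i<m/2}\dim H_i(M;\Z_2).$$

In every case $\xi$ determines the invariants just named, and is determined by them. Hence Theorem~\ref{main} gives:

\begin{cor} \label{spheres}
Let $M_1,\ldots,M_k$ be closed connected oriented $m$--manifolds, $m\geq 3$. Then $M_1^\circ,\ldots,M_k^\circ$ is the complete list of sources of fillings of some generic immersion $S^{m-1}\ar\R^m$ if and only if all $M_i$ are almost parallelizable and
\begin{itemize}
\item[(a)] for even $m$, they have the same Euler characteristic and, when $4$ divides $m$, the same signature;
\item[(b)] for odd $m\neq 3,7$, they have the same semicharacteristic modulo $2$.
\end{itemize}
For $m=3,7$ there is no further condition. \hfill $\Box$
\end{cor}

For $m=3$ every finite list occurs. For example, some immersed $2$--sphere has exactly three fillings: two balls and one punctured $3$--torus. For $m=4$ the lists which occur are those of spin manifolds with a common Euler characteristic and a common signature.

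\section{Polynomial immersions of spheres}

By a {\em rational immersion} we mean a polynomial mapping $\R^m\ar\R^m$ with rational coefficients whose restriction to $S^n$ is a generic immersion. It suffices to test genericity on sets of at most $m+1$ points. So this is a first order condition, and rational immersions can be enumerated by quantifier elimination. We say that an immersion {\em bounds an immersed ball} if the source of one of its fillings is diffeomorphic to $D^m$.

Let $M$ be almost parallelizable. By Theorem~\ref{main}, some generic immersion $f$ of $S^n$ has exactly one filling, with source $M^\circ$. Approximate $f$ by a polynomial mapping with rational coefficients. By stability, a close approximation differs from $f$ by orientation preserving diffeomorphisms of $S^n$ and $\R^m$, and these carry fillings to fillings. Thus:

\begin{lemma} \label{rational}
For every closed connected almost parallelizable $m$--manifold $M$ there is a rational immersion with exactly one filling, whose source is diffeomorphic to $M^\circ$. \hfill $\Box$
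\end{lemma}

We need three known facts about finitely presented groups.
\begin{itemize}
\item[(i)] There is a computable sequence of finite presentations of groups $\pi_j$ with $H_1(\pi_j;\Z)=H_2(\pi_j;\Z)=0$, such that no algorithm decides for which $j$ the group $\pi_j$ is trivial. This is due to Novikov, see \cite[\S 10]{vkf}.
\item[(ii)] For $m\geq 5$, every finitely presented group with $H_1=H_2=0$ is the fundamental group of a smooth homology $m$--sphere \cite{kervaire}.
\item[(iii)] For $m\geq 4$, every finitely presented group is the fundamental group of a closed connected hypersurface in $\R^{m+1}$. One may take the boundary of a regular neighbourhood of an embedded presentation complex.
\end{itemize}
The manifolds in (ii) and (iii) are almost parallelizable. In (ii), $M^\circ$ is acyclic, so all obstructions to a framing vanish. In (iii), $M^\circ$ is stably parallelizable and has non-empty boundary, so it is parallelizable \cite[Lemma 3.4]{km}.

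\begin{theorem} \label{undecidable}
Fix $n\geq 4$. There is no algorithm which decides whether a rational immersion $S^n\ar\R^{n+1}$ bounds an immersed ball. For each $n\geq 3$, there is no algorithm which decides whether it has a simply connected filling. Both statements remain true for immersions which have exactly one filling.
\end{theorem}

\begin{proof}
Let $n\geq 4$. Given $j$, enumerate all rational immersions and compute their fillings by Proposition~\ref{finite}. Keep those which have exactly one filling, with acyclic source $W$. For all of them in parallel, look for a sequence of Tietze transformations between a presentation of $\pi_1(W)$ and the given presentation of $\pi_j$. By (ii) and Lemma~\ref{rational}, this procedure stops. It computes a rational immersion $f_j$ with a unique filling, whose source $W_j$ is acyclic and has fundamental group $\pi_j$.

If $\pi_j$ is not trivial, then $f_j$ does not bound an immersed ball. If $\pi_j$ is trivial, then $W_j$ is contractible, has dimension at least $5$, and its boundary is the standard sphere. So it is diffeomorphic to a ball \cite[\S 9]{milnor}. Thus an algorithm for the first problem would contradict (i).

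For the second problem use (iii) instead of (ii), and omit the condition that $W$ is acyclic. The unique filling of $f_j$ is then simply connected if and only if $\pi_j$ is trivial.
\end{proof}

\noindent
{\em Remark.} We do not know whether it is decidable which immersed $3$--spheres in $\R^4$ bound immersed balls. By Lemma~\ref{rational}, for every smooth homology $4$--sphere $M$ there is a rational immersion of $S^3$ which bounds an immersed ball if and only if $M^\circ$ is diffeomorphic to $D^4$.

\end{document}
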